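\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tq}{\tilde q}
\begin{document}

\title{\bf Schwarzschild solutions and regular black holes of the quadratic symmetric teleparallel gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all couplings of the five-parameter symmetric teleparallel gravity for which the Schwarzschild metric solves the full vacuum field equations. The flat torsion-free connection is only assumed to be stationary and spherically symmetric, with non-metricity decaying suitably at infinity. There are exactly five families of couplings. We then give an explicit open set of couplings for which no static spherical black hole has such a connection regular on its future horizon. Finally, we prove that regular black holes do exist for a four-parameter set of couplings, and that for almost all of these couplings the metric is not Schwarzschild.
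\end{abstract}

\section{Introduction}

General relativity (GR) can be written in a geometry without curvature and torsion, where non-metricity is the only field strength \cite{NY}. Its Lagrangian is then one member of a five-parameter family quadratic in the non-metricity. This family is called quadratic symmetric teleparallel gravity (STPG), or Newer GR \cite{BHK}. Adak, Kalay and Sert \cite{AKS} derived its field equations and reported solutions of Schwarzschild, Schwarzschild--de Sitter and Reissner--Nordstr\"om type for special couplings. They fixed one connection and solved only the trace of the field equation. We shall see that the other components give further conditions.

More solutions with a prescribed connection appear in \cite{ASKS}. The stationary spherical connections were described in \cite{DFHK,BJ,HK}. Two works are closest to ours. Flathmann and Hohmann \cite{FH} found the couplings for which the first post-Newtonian limit agrees with GR. Hohmann and Karanasou \cite{HK} wrote the full spherical equations of two one-parameter subfamilies, Types 1 and 2, and found particular solutions without horizons. Type 2 belongs to a class equivalent to GR with a scalar field \cite{BM}. To our knowledge it has not been determined which of the five-parameter theories admit the Schwarzschild metric exactly, or whether the non-degenerate ones have other regular black holes. We answer both questions for connections that are stationary and spherically symmetric.

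Sec.~\ref{pre} describes the connections. In Sec.~\ref{model} we reduce the field equations for arbitrary couplings to four ordinary differential equations, with the variations left to the appendix. Sec.~\ref{schw} contains the main result, the classification in Theorem~\ref{T1}. In Sec.~\ref{hor} we obtain an obstruction to regular horizons (Theorem~\ref{T2}), and in Sec.~\ref{new} we construct non-Schwarzschild black holes (Theorem~\ref{T3}). The signature is $(-,+,+,+)$, Latin indices refer to an orthonormal frame, and all fields are smooth. A coordinate written as a subscript denotes a derivative.

\section{Mathematical preliminaries}\label{pre}

Let $\nabla$ be flat and torsion-free, and put
\[
Q_{abc}=\tfrac12(\nabla_ag)_{bc},\qquad Q_a=Q_{ab}{}^b,\qquad \tilde Q_a=Q^b{}_{ba}.
\]
The non-metricity 1-forms of \cite{AKS} are $-Q_{abc}e^a$. We take
\begin{equation}\label{metric}
g=-F^2dt^2+d\ell^2+r^2d\Omega^2,\qquad e^0=Fdt,\quad e^1=d\ell ,
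\end{equation}
where $F$ and $r$ depend on $\ell$. A prime means $d/d\ell$, and $\dv X=(Fr^2X)'/(Fr^2)$. The metric is asymptotically flat if $F\to1$, $F'=O(r^{-2})$ and $r'=1+O(r^{-1})$.

\subsection{Connection}

Let $g$ be asymptotically flat. We call $\nabla$ \emph{admissible} if it is invariant under time translations and rotations, the components $Q_{abc}$ with an even number of indices $0$ are $O(r^{-2})$, and the others are $o(r^{-1})$. This includes the usual fall-off $Q_{abc}=O(r^{-2})$.

The exterior region is simply connected, so the affine coordinates of $\nabla$ define a local diffeomorphism into $\mathbb R^4$, on which the symmetries act affinely. The rotations fix a point and split $\mathbb R^4$ as $\mathbb R\oplus\mathbb R^3$. The coordinates are therefore $(T,\rho\,{\bf n})$ with ${\bf n}\in S^2$, as in \cite{BJ,HK}. Since $\partial_t$ commutes with rotations, it equals $(m_0T+m_1)\partial_T+m_2\rho\partial_\rho$ with constant $m_i$. The eigenvalues of $\nabla\partial_t$ are $m_0$ and $m_2$. This tensor differs from the Levi-Civita derivative of $\partial_t$ by terms linear in $Q_{abc}$, so it tends to zero at infinity. Hence $m_0=m_2=0$, and after rescaling $T$,
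\begin{equation}\label{aff}
T=t+\tau(\ell),\qquad \rho=\rho(\ell),\qquad \rho\rho'\ne0 .
\end{equation}

Define $\sigma=d\tau/d\rho$, $\chi=F\tau'$ and $u=r\rho'/\rho$. Then $e^0=F(dT-\sigma d\rho)$ and $e^1=d\rho/\rho'$, while $\nabla$ is the standard connection of $\mathbb R^4$ in polar coordinates. Up to the symmetry of $Q_{abc}$ and the exchange $2\leftrightarrow3$, the nonzero components are
\begin{equation}\label{comp}
\begin{aligned}
\alpha&=-Q_{100}=\frac{F'}F,&\quad \beta&=Q_{111}=-\frac{\rho''}{\rho'},&\quad \gamma&=Q_{122}=\frac{r'-u}r,\\
w&=Q_{212}=\frac{1-u^2}{2ur},& \mu&=Q_{101}=\frac{F\rho'\sigma'}2,& \nu&=Q_{202}=\frac{F\rho\sigma}{2r^2}=\frac\chi{2ur}.
\end{aligned}
\end{equation}
Admissibility gives $\chi\to0$ and $u=e^{-U}$ with $U=O(r^{-1})$. The nonzero components of the traces are
\[
q=Q_1=\alpha+\beta+2\gamma,\qquad \tq=\tilde Q_1=\beta+2w,\qquad \tilde Q_0=\mu+2\nu .
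\]
We shall use the identities $w=\sinh U/r$ and
\begin{equation}\label{kin}
\tq-q=\frac{2(\cosh U-r')}r-\alpha,\qquad U'=\beta-\gamma=\tq-\frac{e^U-2e^{-U}+r'}r .
\end{equation}

\subsection{Horizon}

Put $f=F^2$, $dx=Fd\ell$ and $t_+=t+\int dx/f$, so that $g=-fdt_+^2+2dt_+dx+r^2d\Omega^2$. Suppose that $f$ and $r$ are smooth at $x=0$, with $f(0)=0$, $r(0)>0$ and $f>0$ for $x>0$. We call this future horizon \emph{regular} if $\nabla$ also extends smoothly across it. Equivalently, the affine coordinates extend as local coordinates. Since $(T-t_+)_x=(\chi-1)/f$, the condition is that
\begin{equation}\label{reg}
\rho\ \text{ and }\ (\chi-1)/f\ \text{ are smooth at }x=0,\qquad \rho\rho_x\neq0\ \text{ there}.
\end{equation}

\section{Symmetric teleparallel gravity}\label{model}

Up to a constant factor, the Lagrangian 4-form of \cite{AKS} is $\mathcal L\,{*1}$ with
\[
\mathcal L=(c_1+c_2)Q_{abc}Q^{abc}-c_2Q_{abc}Q^{bac}+c_3\tilde Q^2+c_4Q^2+c_5Q\cdot\tilde Q .
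\]
The combination $\mathcal L_{GR}=Q_{abc}Q^{abc}-2Q_{abc}Q^{bac}-Q^2+2Q\cdot\tilde Q$ equals minus the Levi-Civita scalar curvature, up to a divergence \cite{NY,BHK}. Separating it gives
\begin{equation}\label{lag}
\mathcal L=k\mathcal L_{GR}+A\,(Q_{abc}Q^{bac}-\tilde Q^2)+B\tilde Q^2+C\,Q\cdot\tilde Q+DQ^2,
\end{equation}
where
\begin{gather*}
k=c_1+c_2,\qquad A=2c_1+c_2,\qquad B=2c_1+c_2+c_3,\\
C=c_5-2c_1-2c_2,\qquad D=c_1+c_2+c_4 .
\end{gather*}
The field equation follows by varying $g$ at fixed $\nabla$. The connection equation is a consequence of it, by diffeomorphism invariance (see \cite{HK}).

We introduce the abbreviations
\begin{align*}
m&=2B\tq+Cq,& p&=C\tq+2Dq,\\
J&=4(\gamma-\beta)w-2w^2,& Y&=\alpha+2\gamma-\tq,\\
P&=B(\mu+2\nu)-2A\nu,& \tilde P&=B(\mu+2\nu)-A(\mu+\nu),\\
L_0&=AJ+\tfrac12(m\tq+pq),& S&=\mu P+2\nu\tilde P .
\end{align*}
Inserting (\ref{comp}) in (\ref{lag}) gives $\mathcal L=k\mathcal L_{GR}+L_0-S$. We show in the appendix that the full vacuum equations are equivalent to
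\begin{gather}
\dv p=L_0-3S+2kG^0{}_0,\label{E1}\\
Fr^2(m+2p-2\chi P-4k\alpha)=\text{const},\label{E2}\\
2AwY+\frac m{ur}=2S+4\nu\tilde P+2k(G^2{}_2-G^0{}_0),\label{E3}\\
B(\sigma_{zz}+\sigma_z-2\sigma)+\theta\,[B(\sigma_z+2\sigma)-2A\sigma]=0 .\label{E4}
\end{gather}
Here $G^a{}_b$ is the Levi-Civita Einstein tensor, $dz=d\ell/(ur)$, and
\begin{equation}\label{theta}
\theta=ur(3\alpha-\tq)=(\ln F^3\rho\rho')_z-1 .
\end{equation}
Equation (\ref{E4}) also implies $2S=\dv(\chi P)$.

\subsection{Schwarzschild solutions of the model}\label{schw}

Let $g$ be the Schwarzschild metric with mass $M>0$ on some region $r>R$, and let $\nabla$ be admissible. We set $M=1$ and $y=1/r$. Then $r'=F=\sqrt{1-2y}$, $\alpha=1/(Fr^2)$ and $G^a{}_b=0$, so $k$ drops out. A bar denotes division by $\alpha$, except that $\bar J=J/\alpha^2$.

We first record some expansions. By (\ref{kin}),
\begin{equation}\label{diff}
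(\tq-q)/\alpha=1-y+rU^2+O(y^2).
\end{equation}
Suppose that
\begin{equation}\label{hyp}
q=2by^2+O(y^3),\qquad \mu,\nu=O(y^3)
\end{equation}
for a constant $b$. The second identity in (\ref{kin}) becomes $U_r+3yU=2(1+b)y^2+O(y^3)$, so $U=(1+b)y+O(y^2)$. Thus $(\beta,\gamma,w)=(-1,b,1+b)y^2+O(y^3)$, and
\begin{equation}\label{ex1}
\frac{\tq-q}\alpha=1+b(b+2)y+O(y^2),\quad Y=O(y^3),\quad J=2(1+b)^2y^4+O(y^5).
\end{equation}
If moreover $q=2by^2+q_3y^3+O(y^4)$, the next order of the same equation gives
\begin{equation}\label{ex2}
\begin{aligned}
U&=(1+b)y+(q_3+1+2b+\tfrac32b^2)y^2+o(y^2),\\
Y&=(q_3+b^2)y^3+o(y^3).
\end{aligned}
\end{equation}

Now impose the field equations, still assuming (\ref{hyp}). Equation (\ref{E3}) and then (\ref{E2}) give
\begin{equation}\label{mp}
\bar m=O(y^2),\qquad \bar p=p_0+O(y^2),\qquad p_0=C(1+2b)+4Db .
\end{equation}
Equation (\ref{E1}) reads $\bar p_r=[2A(1+b)^2+bp_0]y^2+O(y^3)$. Integrating from infinity and comparing with (\ref{mp}), we obtain
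\begin{equation}\label{star}
2A(1+b)^2+bp_0=0 .
\end{equation}
Apart from $A=B=0$, there are three cases.

\paragraph{Case 1: $B\neq0$.}
At infinity $z-\ln r$ has a finite limit and $\rho/r$ has a nonzero limit. Hence $\sigma\to0$ and $\theta=O(e^{-z})$. Equation (\ref{E4}) is thus an integrable perturbation of $\sigma_{zz}+\sigma_z-2\sigma=0$. By Levinson's theorem \cite[Ch.~3]{CL} it has two solutions for which $(\sigma,\sigma_z)$ is asymptotic to $e^z(1,1)$ and to $e^{-2z}(1,-2)$. Only multiples of the second are allowed. So either $\sigma\equiv0$, or $r^3\nu$ has a nonzero limit and $\mu/\nu\to-2$.

Now (\ref{E3}) gives $m=(2B+C)q+2B(\tq-q)=O(y^3)$. By (\ref{diff}) this requires $2B+C\ne0$, and (\ref{hyp}) holds with
\begin{equation}\label{b}
b=-B/(2B+C)\ne0 .
\end{equation}

If $C^2\neq4BD$, then $q$ and $\tq$ are linear combinations of $m$ and $p$. Comparing (\ref{mp}) with (\ref{ex1}) gives $b=-2$. By (\ref{b}) and (\ref{star}), $3B+2C=0$ and $A+3C+8D=0$.

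If $C^2=4BD$, then $p=Cm/(2B)$ and $p_0=0$, so $A(1+b)^2=0$. We claim that $A=0$. Otherwise $b=-1$, $C=-B$ and $p=-m/2$. By (\ref{E2}), $Fr^2\chi P$ is constant, and it tends to zero. For $\sigma\not\equiv0$ we would have $\chi\neq0$ and $P\sim-2A\nu\neq0$ at large $r$. Therefore $\sigma\equiv0$. From $m=O(y^4)$ and (\ref{ex1}) we get $q=-2y^2+O(y^4)$. Then (\ref{ex2}) and (\ref{kin}) yield
\[
w\sim\tfrac12y^3,\qquad Y\sim y^3,\qquad \gamma-\beta\sim y^3,\qquad J\sim\tfrac32y^6 .
\]
Equation (\ref{E3}) gives $m\sim-Ay^5$, that is, $\bar p\sim\frac12Ay^3$. But (\ref{E1}) gives $\bar p_r\sim\frac32Ay^4$, that is, $\bar p\sim-\frac12Ay^3$. This contradiction proves the claim.

\paragraph{Case 2: $B=0$, $A\neq0$, $\sigma\equiv0$.}
If $C\neq0$, then (\ref{E3}) gives (\ref{hyp}) with $b=0$, which contradicts (\ref{star}). So $C=0$ and $m=0$. One possibility is $D=0$. If $D\ne0$, then (\ref{E2}) gives $q=2b\alpha$ for some constant $b$, so $q_3=2b$. Equation (\ref{star}) becomes $A(1+b)^2+2Db^2=0$, whence $b\neq0,-1$. Thus $w\ne0$ at large $r$, and (\ref{E3}) forces $Y=0$. By (\ref{ex2}), $b=-2$, and so $A+8D=0$.

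\paragraph{Case 3: $B=0$, $A\neq0$, $\sigma\neq0$ on an interval.}
We scale the couplings so that $A=1$, and work on this interval. Equation (\ref{E4}) says that $\tq=3\alpha$. By (\ref{theta}) this is the linear equation
\begin{equation}\label{rho}
r(r-2)(\rho^2)_{rr}+4(\rho^2)_r-2\rho^2=0,\qquad\text{so}\qquad \rho^2=\frac{d_1r^3+d_2}{r-2}.
\end{equation}
Here $d_1\ne0$ because $u>0$. Put $\zeta=\rho/\rho_r$, $\xi=r(r-2)/\zeta$ and $\partial=r(r-2)\,d/dr$, so that $\dv X=\alpha^2\partial\bar X$. Then
\begin{gather*}
2\bar w=\zeta-\xi,\qquad \bar\gamma=r-2-\xi,\qquad \bar\beta=3-\zeta+\xi,\qquad \bar q=2r-\zeta-\xi,\\
\partial r=\xi\zeta,\qquad \partial\zeta=\zeta(4+2\xi-\zeta),\qquad \partial\xi=\xi(2r-6-2\xi+\zeta).
\end{gather*}
It follows that $\partial\bar q=\zeta^2-\xi\zeta+2\xi^2-4\zeta-2(r-3)\xi$. Substitution now verifies the identities
\begin{equation}\label{ids}
\bar J=2\partial\bar q+2\bar q-\tfrac12\bar q^2,\qquad 2\bar w\bar Y=\partial\bar q+\zeta(\bar q-2).
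\end{equation}
Let $\Theta=\zeta\chi^2/4$. We have
\[
\nu^2=\alpha^2\zeta\Theta,\qquad \chi P=-4\alpha\Theta,\qquad S=-2\alpha^2\partial\Theta,\qquad 4\nu\tilde P=S-2\nu^2 .
\]
Equation (\ref{E2}) gives $\Theta=\Theta_0-(C+4D)\bar q/8$ with a constant $\Theta_0$. With (\ref{ids}), equations (\ref{E1}) and (\ref{E3}) become
\begin{equation}\label{last}
\begin{aligned}
(\tfrac34C+5D-2)\,\partial\bar q&=(3C+2)\bar q+(D-\tfrac12)\bar q^2,\\
(\tfrac34C+3D-1)\,\partial\bar q&=\zeta\,[\,2\Theta_0-2+(\tfrac34C-D+1)\bar q\,].
\end{aligned}
\end{equation}
These are identities between rational functions of $r$, so we may evaluate them at infinity. From (\ref{rho}), $\zeta=r+1+3y+O(y^2)$ and $\xi=r-3+O(y^2)$. Hence $\bar q=2-3y+O(y^2)$ and $\partial\bar q\to3$. The first identity gives $44D-15C=32$. In the second the bracket must vanish at $\bar q=2$, and the limit then gives $3C+4D=0$. Thus $C=-\frac23$, $D=\frac12$ and $\Theta_0=1$. For these values every coefficient in (\ref{last}) vanishes.

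The three cases prove the ``only if'' part of our main result.

\begin{theorem}\label{T1}
The Schwarzschild metric of mass $M>0$ is a vacuum solution of (\ref{lag}), with some admissible connection on some region $r>R$, if and only if the couplings lie in one of the families
\[
\begin{array}{ll}
{\rm I}&A=0,\quad C^2=4BD,\quad B(2B+C)\neq0;\\
{\rm II}&A=B=0;\\
{\rm III}&3B+2C=0,\quad A+3C+8D=0;\\
{\rm IV}&B=C=D=0;\\
{\rm V}&B=0,\quad C=-2A/3,\quad D=A/2 .
\end{array}
\]
The coupling $k$ is arbitrary in each family.
\end{theorem}

For the ``if'' part we give a connection for each family. Those for II--V are defined on all of $r>2M$.

\begin{enumerate}
\item[I.] With $\sigma=0$ it suffices to have $m=0$, that is, $\tq=(1+2b)(\tq-q)$. By (\ref{kin}) this is a first-order equation of the form $rU_r=-3U+O(U^2+y)$. A solution that starts small at large $r$ is $O(y)$, and it defines an admissible connection. For $C=-B$ we may instead use the harmonic coordinates of \cite{CS}, namely $\rho=r-M$ and $\chi=4M^2/r^2$. They give $m=0$ and $\mu+2\nu=0$, and the horizon is regular. In this family the Lagrangian is that of GR plus a gauge-fixing term of the familiar de Donder kind.

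\item[II.] Take the Kerr--Schild coordinates $\rho=r$, $\chi=2M/r$. Then $q=0$ and $\tq=\alpha$, so $m=L_0=P=\tilde P=0$ and $p=C\alpha$. The horizon is regular. The subfamily $C=0$ is Type 2, where the existence of a Schwarzschild solution also follows from \cite{BM}.

\item[III.] Take $\rho=r-2M$ and $\sigma=0$. Then $\beta=w=-\alpha$ and $\gamma=-2\alpha$, so $Y=m=L_0=0$ and $p=A\alpha$.

\item[IV.] This is Type 1. Take the isotropic radius for $\rho$, so that $u=1$, and $\sigma=0$. Then $w=m=p=L_0=0$.

\item[V.] Take $d_2=-8d_1$ in (\ref{rho}) and $\Theta=1-\bar q/6$. With $M$ restored,
\[
\rho^2=r^2+2Mr+4M^2,\qquad \chi^2=\frac{2M(4r^3+15Mr^2+42M^2r+40M^3)}{3\rho^4}.
\]
Here $\mu,\nu=O(r^{-3/2})$, which is admissible. The positive root has $\chi(2M)=1$, so the horizon is regular.
\end{enumerate}

We now compare with earlier results.

\begin{enumerate}
\item[(a)] In our notation the four-parameter family that \cite{FH} found to agree with GR at first post-Newtonian order is $C^2=4BD$ with $k(B+C+D)\neq0$. By Case 1, none of its members with $AB\ne0$ has an exact Schwarzschild solution with an admissible connection.

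\item[(b)] The connection of \cite{AKS} is $u=1$, $\sigma=0$. For the Schwarzschild metric, (\ref{E3}) then reads $(2B+3C)\gamma+C\alpha=0$. Since $\gamma/\alpha$ is not constant, $B=C=0$, and (\ref{E2}) gives $D=0$. So this connection works only in family IV. The trace equation used in \cite{AKS} is weaker than the full system. For example, the GR couplings satisfy the conditions given there for a Reissner--Nordstr\"om solution, although that metric is not Ricci-flat.

\item[(c)] Let $kB\ne0$, $r'=F$ and $F^2=1-2y+\varepsilon y^2$, where $\varepsilon$ is the squared charge in units of the mass. Then $G^2{}_2=-G^0{}_0=\varepsilon y^4$ and $Fr^2\alpha=1-\varepsilon y$. The derivation of (\ref{hyp}), (\ref{b}) and the leading terms of $\beta,\gamma,w$ is unchanged. Equations (\ref{E3}) and (\ref{E2}) give $m=4k\varepsilon y^3+O(y^4)$ and $Fr^2p=p_0-4k\varepsilon y+O(y^2)$. Then (\ref{E1}) gives
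\[
6k\varepsilon=2A(1+b)^2+bp_0 .
\]
For these theories, with an admissible connection, the gravitational charge proposed in \cite{AKS} cannot be independent of the mass.

\item[(d)] A Schwarzschild--de Sitter vacuum with $\Lambda$ as an integration constant does occur, in family II with $C=-k$. Take $\rho=r$, $r'=F$ and $F^2=1-2M/r-\Lambda r^2/3$. Then $q=0$, $Fr^2\tq=M+\frac23\Lambda r^3$ and $Fr^2\alpha=M-\frac13\Lambda r^3$, and (\ref{E1})--(\ref{E4}) hold.
\end{enumerate}

\subsection{A condition at the horizon}\label{hor}

Now let the metric (\ref{metric}) be arbitrary, with an admissible connection and a regular horizon. Put $h=\rho_x/\rho$, which is positive because $u>0$. Let $n\ge0$ be the value of $r^2hf_x$ at $x=0$. We have
\[
\frac d{dz}=r^2hf\frac d{dx},\qquad \sigma=\frac\chi{f\rho_x},\qquad 1+\theta=(\ln f^2\rho\rho_x)_z .
\]
By (\ref{reg}), as $x\to0$ we get $\sigma_z/\sigma\to-n$, $\sigma_{zz}/\sigma\to n^2$ and $\theta\to2n-1$. Dividing (\ref{E4}) by $\sigma$ and taking the limit gives $B(n-2)^2=2A(1-2n)$. Hence
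\[
A(2B-A)(n-2)^2+A^2n(n+4)=0 .
\]
If $A(2B-A)>0$, the two terms are non-negative and cannot vanish together. We have proved the following.

\begin{theorem}\label{T2}
If $(2c_1+c_2)(2c_1+c_2+2c_3)>0$, no static spherically symmetric vacuum solution with an admissible connection has a regular horizon, degenerate or not.
\end{theorem}

Only the off-diagonal equation (\ref{E4}) was used. The theorem therefore also holds with matter that couples to the metric alone and has no radial energy flux, such as a Coulomb field.

\subsection{Non-Schwarzschild black holes}\label{new}

We turn to $A=0$, $B\neq0$, and normalize the couplings as
\begin{equation}\label{lam}
\mathcal L=k\mathcal L_{GR}+(\tilde Q-\lambda Q)^2+\eta Q^2 .
\end{equation}
With $V=\tq-\lambda q$ we have $m=2V$, $p=-2\lambda V+2\eta q$ and $L_0=V^2+\eta q^2$. We choose $\sigma_z=-2\sigma$. This solves (\ref{E4}) and gives $P=\tilde P=S=0$.

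Fix $k_0\ne0$. The \emph{base solution} is the Schwarzschild solution with $M=1$ and $\rho=r-1$, at $(k,\lambda,\eta)=(k_0,\frac12,0)$. For nearby couplings we construct solutions at the horizon and at infinity, and then match them.

\paragraph{Solutions at the horizon.}
Put $s=r_x/r$, $j=q/F$, $v=V/F$ and $\psi=(1-\lambda)j+h-2s-v$. These definitions and (\ref{kin}) give
\begin{equation}\label{H0}
r_x=rs,\qquad h_x=h(2s-3h-j),\qquad f_x=\frac2{r^2h}+2f\psi .
\end{equation}
The field equations become
\begin{align}
\{r^2f[(\tfrac12-\lambda)v+\eta j-k\psi]\}_x&=k(j-2s+3h)/h,\label{H1}\\
\{r^2f(\psi-s)\}_x&=(v/k-j+2s-4h)/h,\label{H2}\\
(2ks+v)_x&=-2ks^2-2v(\psi+s)-v^2-\eta j^2 .\label{H3}
\end{align}
The first two are (\ref{E2}) and (\ref{E3}). The third replaces (\ref{E1}), as explained in the appendix.

Let $\omega=2ks+v$, $\phi=f/x$ and ${\bf y}=(r,h,\omega,\phi,s,\psi)$. At the base couplings, (\ref{H1}) and (\ref{H2}) can be solved for $xs_x$ and $x\psi_x$, so the same is true nearby. The system thus has the form $x{\bf y}_x=\Phi(x,{\bf y})$, with $\Phi$ analytic in its arguments and in the couplings. The first three components of $\Phi(0,{\bf y})$ vanish identically. At the base couplings the other three are
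\begin{equation}\label{Phi}
\frac2{r^2h}-\phi,\qquad \frac{h-\omega/k}{r^2h\phi},\qquad -\frac{4\psi+2s+2v+h}{r^2h\phi}.
\end{equation}
The base solution has ${\bf y}(0)=(2,1,k_0,\frac12,\frac12,-\frac12)$. We fix $r(0)=2$ and $h(0)=1$, and take $v_0=v(0)$ as a small parameter. By (\ref{Phi}) and the implicit function theorem, $\Phi(0,{\bf y}(0))=0$ determines $\phi(0)$, $s(0)$ and $\psi(0)$ analytically in $(k,\lambda,\eta,v_0)$.

At the base point, $\partial\Phi/\partial{\bf y}$ is triangular with diagonal $(0,0,0,-1,0,-2)$. Hence for nearby parameters no eigenvalue is a positive integer. Under this condition the Briot--Bouquet theorem \cite[Ch.~4]{IKSY} gives a unique solution analytic at $x=0$ with the prescribed ${\bf y}(0)$. It is analytic in the parameters too, since its Taylor coefficients are and the majorant is uniform. For parameters close enough to the base values, it continues with $f,r,h>0$ to any fixed $x_1>0$.

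\paragraph{Solutions at infinity.}
Put $X_1=r\alpha$, $X_2=r'-1$ and $X_3=rV$. Let a dot denote $d/d\varsigma$, where $d\varsigma=d\ell/r$. By (\ref{kin}),
\[
(1-\lambda)rq=X_1+2X_2+X_3-2(\cosh U-1).
\]
Define
\[
Z_1=rp-4kX_2,\qquad Z_2=r(m+2p)-4kX_1,\qquad Z_3=X_1-X_2 .
\]
At the base couplings $Z_1=-X_3-4kX_2$ and $Z_2=-4kX_1$. So $(Z,U)$ can replace $(X,U)$ for all nearby couplings. We use $r^2\dv(X/r)=\dot X+(1+X_1+X_2)X$ and the curvature formulae (\ref{G}) below. Equations (\ref{E1})--(\ref{E3}) and (\ref{kin}) then form an analytic autonomous system for $(Z,U)$. Its linearization at the origin is
\[
\dot Z_1=-Z_1,\qquad \dot Z_2=-Z_2,\qquad \dot Z_3=2Z_3+\frac{Z_2-2Z_1}{2k},\qquad \dot U=-3U+\cdots,
\]
where the omitted terms are linear in $Z$. The eigenvalues are $-1,-1,2,-3$. The local stable manifold $\mathcal W$ is therefore a hypersurface, and it depends smoothly on the couplings \cite[Sec.~9.2]{Te}.

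On $\mathcal W$ the orbits are uniformly $O(e^{-3\varsigma/4})$, so the nonlinear terms are $O(e^{-3\varsigma/2})$. Integrating the equations shows that $e^\varsigma(Z,U)$ converges, and then that $re^{-\varsigma}$ has a positive limit. These limits are continuous in the initial data and the couplings. Consequently $\alpha,\beta,\gamma,w=O(r^{-2})$, the metric is asymptotically flat after rescaling $t$, and the mass $M=\lim r^2\alpha$ varies continuously.

\paragraph{Matching.}
Choose $x_1$ so large that the base solution lies on $\mathcal W$ at $x_1$. Let $\delta$ denote $\partial/\partial v_0$ at the base solution, on which $r=x+2$, $h=1/(r-1)$ and $v=\psi+s=0$. At the base couplings, (\ref{H0})--(\ref{H3}) give
\[
(r^2f_x)_x=0,\qquad 1-(rfr_x)_x=\frac v{kh},\qquad 2k\,\delta r_{xx}+r\,\delta v_x=0 .
\]
We linearize the second equation, differentiate it, and remove $\delta f$ by means of the first. The result is
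\[
(r-2)\delta r_{xxx}+(3-2/r)\delta r_{xx}=-[(r-1)\delta v]_x/k .
\]
The third equation turns this into Legendre's equation,
\[
r(r-2)\delta v_{xx}+2(r-1)\delta v_x-2\delta v=0 .
\]
Its only solution that is analytic at $r=2$ and equals $1$ there is $\delta v=r-1$. Thus $\delta X_3=rF(r-1)$ is unbounded. Since $X_3$ vanishes on the base solution, this variation is the same at fixed $\varsigma$ as at fixed $x$. Vectors tangent to $\mathcal W$ decay under the linearized flow, so the curve parametrized by $v_0$ crosses $\mathcal W$ transversally. The implicit function theorem now gives, for all nearby couplings, a value of $v_0$ for which the horizon solution lies on $\mathcal W$. Its mass is close to $1$.

It remains to check the connection. By (\ref{H0}), $\sigma_z=-2\sigma$ means $(\ln|f\sigma|)_x=2\psi$. Hence $\chi=f\rho_x\sigma$ is analytic and nonzero at $x=0$, and we normalize $\sigma$ so that $\chi(0)=1$. Since $f$ has a simple zero, (\ref{reg}) holds. At infinity $\mu=-2\nu=O(r^{-3})$, so $\nabla$ is admissible. Constant rescalings of $g$ preserve the vacuum equations and give every positive mass. Finally, if $\eta\ne0$ and $\lambda$ is near $\frac12$, the couplings $B=1$, $C=-2\lambda$, $D=\lambda^2+\eta$ lie in none of the families of Theorem~\ref{T1}. This proves our last result.

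\begin{theorem}\label{T3}
For every $k_0\neq0$ there is a neighbourhood of $(k_0,\frac12,0)$ with the following property. For all $(k,\lambda,\eta)$ in it and all $M>0$, the theory (\ref{lam}) has a static, spherically symmetric, asymptotically flat vacuum black hole of mass $M$ with an admissible connection. The horizon is non-degenerate, and both $g$ and $\nabla$ are analytic across its future part. If $\eta\ne0$, the metric is not Schwarzschild.
\end{theorem}

With the overall factor restored, these couplings fill an open subset of the four-dimensional hyperplane $2c_1+c_2=0$. Since $k_0$ may be arbitrarily large, they come arbitrarily close to GR. In our notation, the primary constraints found in \cite{FGG} occur only when $k$, $B$ or $3(4BD-C^2)-8k(B+C+D)$ vanishes. None of these vanishes near the base couplings, so the theories in question are non-degenerate, unlike Types 1 and 2.

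\section{Conclusion}

We have reduced the full spherical field equations of the five-parameter STPG to (\ref{E1})--(\ref{E4}). For admissible connections, the Schwarzschild metric solves them on exactly five families of couplings, three with three parameters and two with two. In particular, agreement with GR at first post-Newtonian order does not guarantee a Schwarzschild solution. Regular horizons are impossible on an open set of couplings. On an open part of the hyperplane $2c_1+c_2=0$, which bounds that set, regular black holes exist and in general differ from Schwarzschild.

We have not classified all regular black holes outside the region of Theorem~\ref{T2}; family V shows that some exist with $2c_1+c_2\neq0$. We have also not treated rotation, or connections with less symmetry than the metric. We make no claim of stability, and generic theories of this class are expected to contain ghosts \cite{BM}.

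\appendix
\section{Variations of the reduced action}

The Euler--Lagrange tensor of an invariant configuration is invariant under time translations and rotations. It therefore has four independent components, and it vanishes exactly when it pairs to zero with all invariant variations of $g$. These are the variations of $F$, $d\ell/d\rho$, $r$ and $\sigma$ as functions of $\rho$ in the reduced action
\[
\int(k\mathcal L_{GR}+L_0-S)\,Fr^2d\ell .
\]
The first term contributes $kG^{\mu\nu}\delta g_{\mu\nu}$. For the metric (\ref{metric}),
\begin{equation}\label{G}
\begin{gathered}
G^0{}_0=\frac{2r''}r+\frac{r'^2-1}{r^2},\qquad G^a{}_a-2G^0{}_0=2\dv\alpha,\\
G^2{}_2-G^0{}_0=\dv\Big(\alpha-\frac{r'}r\Big)+\frac1{r^2}.
\end{gathered}
\end{equation}
Below, $\epsilon$ is an arbitrary function with compact support.

\paragraph{Variation 1: $\delta F=\epsilon F$.}
Here $\delta\alpha=\epsilon'$, $\delta\mu=\epsilon\mu$ and $\delta\nu=\epsilon\nu$. We obtain
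\[
\mathcal E_1=L_0-3S-\dv p+2kG^0{}_0=0,
\]
which is (\ref{E1}).

\paragraph{Variation 2: $\delta g=2\epsilon g$.}
All six components in (\ref{comp}) are multiplied by $1-\epsilon$, and $\alpha,\beta,\gamma$ are also shifted by $\epsilon'$. Hence
\[
\mathcal E_2=2(L_0-S)-\dv(m+4p)+2kG^a{}_a=0 .
\]

\paragraph{Variation 3: $\delta r=\epsilon r$.}
Here $\delta\gamma=\epsilon'$, $\delta w=-\epsilon/(ur)$ and $\delta\nu=-2\epsilon\nu$. Since $\partial S/\partial\nu=4\tilde P$,
\[
\mathcal E_3=2(L_0-S)-\dv(4Aw+2p)-\frac{2m+4A(\gamma-\beta-w)}{ur}+8\nu\tilde P+4kG^2{}_2=0 .
\]
From $w=\sinh U/r$ and $U'=\beta-\gamma$ we find $\dv w+(\gamma-\beta-w)/(ur)=wY$. Therefore $\mathcal E_3-2\mathcal E_1=0$ is (\ref{E3}).

\paragraph{Variation 4: $\delta\sigma=\epsilon$.}
Since $\partial S/\partial\mu=2P$, we get
\[
(F^2r^2\rho'P)'=2F^2\rho\tilde P .
\]
With $(\mu,\nu)=F\rho\,(\sigma_z,\sigma)/(2r^2)$ and (\ref{theta}), this is (\ref{E4}). Multiplying it by $\sigma$ gives $\dv(\chi P)=2S$. Then $\mathcal E_2-2\mathcal E_1=0$ integrates to (\ref{E2}).

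\paragraph{The form used in Sec.~\ref{new}.}
There $\mu+2\nu=0$, so $S$ does not contribute to first variations. The remaining non-Einstein part of the action is $\int r^2f(v^2+\eta j^2)\,dx$, where
\[
fv=\frac1{r^2h}-\frac{f_x}2+f\,[(1-\lambda)j+h-2s],\qquad j=\Big(\ln\frac{r^2}{\rho^2|\rho_x|}\Big)_x .
\]
We vary $f$ at fixed $r(x)$ and $\rho(x)$. The Einstein part contributes $2k\,rr_{xx}\,\delta f$, and the result is (\ref{H3}). This variation rescales $F$ and $d\ell$ inversely, so its equation is $2\mathcal E_1-\mathcal E_2+\mathcal E_3=0$. Given (\ref{E2}) and (\ref{E3}), it is equivalent to (\ref{E1}).

\end{document}
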